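\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\d{\delta}
\def\wh{\widehat}
\def\SP{\mathsf{SP}}

\title{The sharp constant in the sum--product problem\\ for large subsets of $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\max\{|A+A|,|AA|\}\ge(\sqrt2-o(1))\sqrt{p|A|}$ for all $A\subseteq\F_p$ with $|A|\le p/2$ and $|A|/p^{2/3}\to\infty$, which confirms a conjecture of Shao. For every prime $p$ we find the minimum of the left--hand side asymptotically, and we describe the sets that come close to it. We also show that the conjecture of Semchankau and Shkredov on $A+A^{-1}$ is false as stated, but holds if a small proportion of $A$ may be discarded.
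\end{abstract}

\section{Introduction}

Throughout the paper $p$ is an odd prime and $A$ is a subset of the field $\F_p$. The sum--product problem asks for the size of
$$
 \SP_p(n):=\min_{|A|=n}\max\{|A+A|,|AA|\}\,.
$$
The first nontrivial lower bound for small sets is due to Bourgain, Katz and Tao \cite{BKT}. For $n>p^{2/3}$ Garaev \cite{Ga} found the order of magnitude, which is $\sqrt{pn}$. We are interested in the constant in front of $\sqrt{pn}$.

For sets of fixed positive density, Shao \cite{Sh26} recently determined the best constant valid for all large primes. It tends to $\sqrt2$ as the density tends to zero. He conjectured \cite[Conjecture 1.3]{Sh26} that for some $c>0$ one has
\begin{equation}\label{f:conj}
 \max\{|A+A|,|AA|\}\ge(1+o(1))\sqrt{2p|A|}
\end{equation}
whenever $|A|\ge p^{1-c}$ and $|A|=o(p)$. Our first result gives this for every $c<1/3$.

\begin{theorem}\label{t:1}
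For every $\eps>0$ there is $C$ such that any $A\subseteq\F_p$ with $|A|\ge Cp^{2/3}$ satisfies
$$
 |A+A|\ge(1-\eps)\min\Big\{p,\ \frac{2p|A|}{|AA|}\Big\}\,.
$$
In particular, $\max\{|A+A|,|AA|\}\ge(1-\eps)\min\{p,\sqrt{2p|A|}\}$.
\end{theorem}

For an individual prime the true constant lies between $\sqrt2$ and $2$, and it depends on the divisors of $p-1$. Put
$$
 \Phi_p(n):=\min\Big\{p,\ \min_{d\mid p-1,\ k\in\mathbb N}\max\Big\{\frac{2pn}{kd},\,(2k-1)d\Big\}\Big\}\,.
$$

\begin{theorem}\label{t:2}
For every $\eps>0$ there is $C$ such that for all $p$ and all $Cp^{2/3}\le n\le p$
$$
 (1-\eps)\Phi_p(n)\le\SP_p(n)\le\Phi_p(n)+1\,.
$$
\end{theorem}

For instance, if $(p-1)/2$ is prime, $n/p^{2/3}\to\infty$ and $n=o(p)$, then $\SP_p(n)=(2+o(1))\sqrt{pn}$.

Theorem \ref{t:2} follows from an inverse result, Theorem \ref{t:main} below. It says that a set attaining Garaev's bound up to a constant lies almost entirely in an intersection $X\cap Y$ of the expected size, where $X$ has essentially no more sums than $A$, and $Y$ has essentially no more products. Semchankau and Shkredov \cite{SS} conjectured a similar description of sets with $|A|\ge p^{1-c}$ and $|A+A^{-1}|\ll\sqrt{p|A|}$, and proved two variants of it for sets of positive density. We prove their ``99\%'' variant for all $|A|\ge Cp^{5/7}$, and we give a counterexample to the original statement.

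In the dense case one places $A$ inside a set which is well approximated by functions of small Wiener norm. Such sets are the wrappers of Semchankau \cite{Se} and the $1$--measurable sets of \cite{Sh26}. The known constructions have complexity at least exponential in a power of $p/|A|$, so they give nothing when $|A|=p^{1-c}$. We construct wrappers whose complexity does not depend on the density. The main input is an $L^4$ restriction estimate for sets with small product set, Theorem \ref{t:spec}. To prove it we apply an incidence bound to the set of large Fourier coefficients, a technique used by Shkredov \cite{S16,S18}. The incidence bound we need is Lewko's \cite{Le}. The use of restriction estimates to pass from sparse sets to dense ones is familiar from Green's work \cite{Gr}.

Section \ref{s:def} fixes the notation, and section \ref{s:ex} gives the upper bound in Theorem \ref{t:2}. Auxiliary facts are collected in section \ref{s:pre}. The restriction estimate is proved in section \ref{s:spec}, and the main theorems in section \ref{s:proof}. Section \ref{s:app} treats the extremal sets for (\ref{f:conj}) and the set $A+A^{-1}$.

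\section{Definitions}\label{s:def}

Let $G$ be an abelian group of order $N$, written additively. In applications $G$ is $\F_p$ or $\F_p^*$. For a character $\gamma$ put $\wh f(\gamma)=\sum_x f(x)\overline{\gamma(x)}$, and write $\wh A$ for the transform of the indicator $1_A$. The characters of $\F_p$ are $x\mapsto e(rx/p)$, where $e(t)=e^{2\pi it}$. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ refer to the counting measure. The {\it Wiener norm} $\|f\|_W=N^{-1}\sum_\gamma|\wh f(\gamma)|$ is submultiplicative and dominates $\|f\|_\infty$.

For nonempty $S,T\subseteq G$ put
$$
 \rho_{S,T}(x):=|S\cap(x+T)|/|T|\,.
$$
Its Fourier transform is $\wh S\,\overline{\wh T}/|T|$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{f:rho}
 \|\rho_{S,T}\|_2^2\le\|\rho_{S,T}\|_1=|S|\,,\qquad \|\rho_{S,T}\|_W\le(|S|/|T|)^{1/2}\,.
\end{equation}

\begin{definition}
A set $X\subseteq G$ is {\rm $(M,r)$--regular} if there are real functions $F^-\le1_X\le F^+$ with $\|F^\pm\|_W\le M$ and $\|F^+-F^-\|_1\le r$.
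\end{definition}

\begin{definition}\label{d:unif}
Let $L\ge1$ and $\d,s>0$. A nonempty set $A\subseteq G$ is {\rm $(L,\d)$--uniform at scale $s$} if the following two conditions hold.

{\rm(i)} For every $h\ge0$ one has $|A|^{-1}\sum_{a\in A}h(a)\le L\|h\|_1/s+\d\|h\|_W$.

{\rm(ii)} For every $f$ with $|f|\le1_A$ and every $\tau\in(0,1]$ one has
$$
 \sum_{\gamma\,:\,|\wh f(\gamma)|\le\tau|A|}|\wh f(\gamma)|^4\le L(\tau^2+\d)\,\frac{N|A|^4}{s}\,.
$$
\end{definition}

The model example is a random subset of an interval of length $s$.

We write $A^{-1}=\{1/a: a\in A,\ a\neq0\}$. The constants in $\ll$ and $O(\cdot)$ are absolute unless a subscript is shown.

\section{Examples of sets with few sums and products}\label{s:ex}

The next construction contains those of Garaev \cite{Ga} ($d=1$) and Shao \cite{Sh26} ($k=1$).

\begin{proposition}\label{p:ex}
For all $1\le n\le p$ one has $\SP_p(n)\le\Phi_p(n)+1$.
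\end{proposition}
\begin{proof}
We may assume that $\Phi_p(n)<p$. Let $d,k$ attain the minimum. Then $kd\le p-1$ and $\ell:=\lceil pn/(kd)\rceil\le p-1$. Let $H\le\F_p^*$ have order $d$, let $g$ be a primitive root, and put $Y=H\cup gH\cup\dots\cup g^{k-1}H$. The average of $|\{1,\dots,\ell\}\cap\lambda Y|$ over $\lambda\in\F_p^*$ is $\ell kd/(p-1)\ge n$. So one of these intersections contains a set $A$ of size $n$. It satisfies $|A+A|\le2\ell-1$ and $|AA|\le(2k-1)d$.
\end{proof}

The product of the two terms in the definition of $\Phi_p(n)$ is $2pn(2-1/k)$. This and the choice $d=1$, $k=\lceil\sqrt{pn}\,\rceil$ give
\begin{equation}\label{f:Phi}
 \min\{p,\sqrt{2pn}\}\le\Phi_p(n)\le2\sqrt{pn}+1\,.
\end{equation}

\begin{remark}
Let $n=o(p)$. Then $\Phi_p(n)=(1+o(1))\sqrt{2pn}$ if and only if $p-1$ has a divisor of size $(1+o(1))\sqrt{2pn}$. On the other hand, suppose that $p-1$ has no divisor between $\eps\sqrt{pn}$ and $2\sqrt{pn}$. Considering the cases $kd\le\sqrt{pn}$ and $kd>\sqrt{pn}$, we then get $\Phi_p(n)\ge(2-\eps)\sqrt{pn}$.
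\end{remark}

\section{Preliminaries}\label{s:pre}

We use the Szemer\'edi--Trotter theorem for prime fields, due to Lewko \cite{Le}.

\begin{theorem}\label{t:ST}
The number of incidences between $k$ points and $l$ lines in $\F_p^2$ is $O((kl)^{2/3}+k+l+kl/p)$.
\end{theorem}

The following four classical facts can be found in \cite{TV}.
\begin{itemize}
\item (Cauchy--Davenport) $|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for nonempty $X,Y\subseteq\F_p$.
\item (Kneser) If $H$ is the stabilizer of $Y+Y$, then $|Y+Y|\ge2|Y+H|-|H|$.
\item (Pl\"unnecke--Ruzsa) If $|U+V|\le K\min\{|U|,|V|\}$, then any sum of $j$ sets chosen from $\pm U,\pm V$ has size at most $K^{O(j)}|U|$.
\item (Triangle removal) A graph with $\nu$ vertices and $o(\nu^3)$ triangles can be made triangle--free by deleting $o(\nu^2)$ edges.
\end{itemize}

The first lemma expresses the independence of different group structures on $\F_p$, as in \cite{Se,Sh26}.

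\begin{lemma}\label{l:ind}
Let $F$ be a function on $\F_p$. Either let $G=\F_p^*$ and $\iota(x)=x$, or let $G=\F_p$ and $\iota(x)=1/x$. Then for any function $F'$ on $G$
\begin{equation}\label{f:ind}
 \Big|\sum_{x\ne0}F(x)F'(\iota(x))-\frac1p\sum_{\F_p} F\sum_G F'\Big|\le2\sqrt p\,\|F\|_W\|F'\|_W\,.
\end{equation}
If $X\subseteq\F_p$ and $Y\subseteq G$ are $(M,\eps s)$--regular sets of size at most $2s$, where $\eps\le1$, then
\begin{equation}\label{f:ind2}
 |\{x\in X\setminus\{0\}:\iota(x)\in Y\}|=\frac{|X||Y|}p+O\Big(\frac{\eps s^2}p+M^2\sqrt p\Big)\,.
\end{equation}
\end{lemma}
\begin{proof}
By linearity it suffices to check (\ref{f:ind}) for characters, where it is the standard bound for Gauss sums or Kloosterman sums. Let $F^\pm$ and $E^\pm$ be the functions attached to $X$ and $Y$. For all $x$ and $y$ we have
$$
 0\le F^+(x)E^+(y)-1_X(x)1_Y(y)\le(F^+-F^-)(x)E^+(y)+F^+(x)(E^+-E^-)(y)\,.
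$$
Put $y=\iota(x)$, sum over $x\neq0$, and apply (\ref{f:ind}) three times.
\end{proof}

\begin{lemma}\label{l:poly}
Let $u,v:G\to\R$ have Wiener norms at most $M$, and let $\eta>0$.

{\rm(a)} Let $H:\R^2\to[0,1]$ be continuous and vanish when its first argument is at most $1/2$. Then there is a real function $F$ with $|F-H(u,v)|\le\eta u^2$ and $\|F\|_W=O_{H,M,\eta}(1)$.

{\rm(b)} Suppose that $\|u\|_2^2\le s$, $0<\kappa\le1/4$, and $A$ is $(L,\d)$--uniform at scale $s$, where $\d$ is small in terms of $L,M,\kappa,\eta$. Then
$$
 \frac{|\{a\in A:u(a)\ge1-\kappa,\ v(a)\le0.7\}|}{|A|}\le\frac Ls\,|\{x:u(x)\ge1-2\kappa,\ v(x)\le0.8\}|+\eta\,.
$$
\end{lemma}
\begin{proof}
For (a), approximate $H(x,y)/x^2$ on $[-M,M]^2$ within $\eta$ by a polynomial $Q$, and put $F=u^2Q(u,v)$.

For (b), take $H$ equal to $1$ on $\{x\ge1-\kappa,\,y\le0.7\}$ and to $0$ outside $\{x\ge1-2\kappa,\,y\le0.8\}$. Apply (a) with $\eta'=\eta/(4L)$. The function $h=F+\eta'u^2$ satisfies $H(u,v)\le h\le H(u,v)+2\eta'u^2$ and has bounded Wiener norm. Now use Definition \ref{d:unif}(i).
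\end{proof}

The next lemma is the $L^2$ case of the sampling argument of Croot, \L aba and Sisask \cite{CLS}.

\begin{lemma}\label{l:samp}
Let $\|u\|_W\le M$, $Z\subseteq G$ and $k\ge1$. Then there is a combination of characters $\tilde u=\sum_{j=1}^kc_j\gamma_j$ with $\sum|c_j|\le M$ and $\sum_{x\in Z}|u(x)-\tilde u(x)|^2\le M^2|Z|/k$.
\end{lemma}
\begin{proof}
By Fourier inversion, $u$ is the expectation of a random function $c\gamma$ with $|c|=\|u\|_W$. The average of $k$ independent copies has variance at most $M^2/k$ at each point. Sum this over $Z$.
\end{proof}

Finally, we need Shao's almost--all Balog--Szemer\'edi--Gowers theorem \cite{Sh19} for sets of unequal sizes. We include a proof, which uses the graph of Kr\'al', Serra and Vena \cite{KSV}, as indicated in \cite{Sh19}.

\begin{lemma}\label{l:rem}
For any $L\ge1$ and $\sigma>0$ the following holds for all sufficiently small $\eta$. Let $U,V,S\subseteq G$ satisfy $s/(2L)\le|U|,|V|\le2s$ and $|S|\le s$, and let $\rho_{S,U}\ge1-\eta$ on $V$. Then there are $U'\subseteq U$ and $V'\subseteq V$ such that each of the sets $U\setminus U'$, $V\setminus V'$, $(U'+V')\setminus S$ has size at most $\sigma s$.
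\end{lemma}
\begin{proof}
Put $U_1=\{x\in U:\rho_{S,V}(x)\ge3/4\}$, so that $|U\setminus U_1|\le4\eta|U|$. Let $x\in U_1$ and $y\in V$. For at least half of the pairs $(x',y')\in U\times V$, all three brackets in
$$
 x+y=(x+y')-(x'+y')+(x'+y)
$$
belong to $S$. Hence $|U_1+V|\le2s^3/(|U||V|)\le8L^2s$. So the sets $Z_1=U_1$, $Z_2=U_1+U_1$ and $Z_3=Z_2+V$ have size $O_L(s)$.

Form a tripartite graph on these sets. Join $z_1z_2$ if $z_2-z_1\in U_1$, join $z_2z_3$ if $z_3-z_2\in V$, and join $z_1z_3$ if $z_3-z_1\notin S$. Label each edge by the corresponding difference. There are at most $8\eta s^3$ triangles, so they can all be destroyed by deleting at most $\sigma s|U_1|/6$ edges. In each of the three classes of edges, call a label heavy if at least $|U_1|/3$ deleted edges carry it. There are at most $\sigma s/2$ heavy labels.

If $x\in U_1$, $y\in V$ and $x+y\notin S$, then the triangles $(z,z+x,z+x+y)$, $z\in U_1$, are edge--disjoint. Thus one of the labels $x$, $y$, $x+y$ is heavy. It remains to remove the heavy labels from $U_1$ and $V$.
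\end{proof}

\section{The spectrum of a set with small product set}\label{s:spec}

We start with what the usual large sieve argument gives.

\begin{lemma}\label{l:sieve}
Let $A\subseteq G$ and $|A|=n\le s$. Suppose that $w\ge1_A$, $\|w\|_1\le w_0$, and $|\wh w(\gamma)|\le D$ for all nontrivial $\gamma$. Then for any $h\ge0$
\begin{equation}\label{f:maj}
 \sum_{a\in A}h(a)\le\frac{w_0}N\|h\|_1+D\|h\|_W\,.
\end{equation}
If $2w_0s\le LNn$ and $2Ds\le\d n^2$, then $A$ is $(L,\d)$--uniform at scale $s$.
\end{lemma}
\begin{proof}
Parseval's identity applied to $\sum wh$ gives (\ref{f:maj}), and hence (i).

Let $|f|\le1_A$. Put $\Delta=\{\gamma:|\wh f(\gamma)|^2>2nD\}$, $E=\sum_{\Delta}|\wh f(\gamma)|^2$ and $g=\sum_\Delta\wh f(\gamma)\gamma$. Then
$$
 E^2=\Big|\sum_x f\bar g\Big|^2\le n\sum_xw|g|^2\le n(w_0+D|\Delta|)E\,.
$$
Since $nD|\Delta|\le E/2$, we get $E\le2nw_0$. Using Parseval's identity outside $\Delta$, we see that the sum in (ii) is at most $2\tau^2n^3w_0+2Nn^2D$, as required.
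\end{proof}

For sets with small product set one can do better.

\begin{theorem}\label{t:spec}
Let $A\subseteq\F_p^*$, $|A|=n$, $|f|\le1_A$ and $\Lambda>0$. Then
$$
 \sum_{r\,:\,|\wh f(r)|\le\Lambda}|\wh f(r)|^4\ll|AA|\,\big(n\Lambda^2+pn^{3/2}\big)\,.
$$
\end{theorem}
\begin{proof}
Put $P=AA$. For $\mu>0$ let $Z_\mu=\{z\ne0:|\wh P(z)|>\mu\}$ and $m(\mu)=\mu^2|Z_\mu|$. The set $Z_\mu$ is empty for $\mu\ge|P|$, and Parseval's identity gives
\begin{equation}\label{f:m}
 \sum_{i\in\mathbb Z}m(4^i\mu)\le2p|P|\,.
\end{equation}

Fix $\lambda>0$ with $\lambda^4\ge C_1n^2|P|$, where $C_1$ is a large absolute constant. Let $\Delta=\{r:|\wh f(r)|>\lambda\}$ and $R=|\Delta|$. For suitable $c_r$ of modulus one, the function $g(x)=\sum_{r\in\Delta}c_re(-rx/p)$ satisfies $\sum_x f(x)g(x)\ge\lambda R$. Since $A\subseteq a^{-1}P$ for every $a\in A$, we obtain
\begin{equation}\label{f:dual}
 \lambda^2R^2\le n\sum_{x\in A}|g(x)|^2\le\sum_{a\in A}\sum_{y\in P}|g(y/a)|^2
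 \le n|P|R+\sum_{a\in A}\ \sum_{r\ne r'\in\Delta}\Big|\wh P\Big(\frac{r-r'}a\Big)\Big|\,.
\end{equation}
Put $\mu_j=2^j\lambda^2/(2n)$ for $j\ge0$. The terms of size at most $\mu_0$ contribute at most $\lambda^2R^2/2$ to the last sum. The other terms contribute at most $2\sum_j\mu_jI_j$, where $I_j$ is the number of solutions of
$$
 r=za+r'\,,\qquad a\in A,\quad r,r'\in\Delta,\quad z\in Z_{\mu_j}\,.
$$
These solutions are incidences between the points $(a,r)$ and the lines indexed by $(z,r')$. By Theorem \ref{t:ST},
$$
 I_j\ll(nR^2|Z_{\mu_j}|)^{2/3}+nR+R|Z_{\mu_j}|+nR^2|Z_{\mu_j}|/p\,,
$$
and $I_j=0$ if $\mu_j\ge|P|$. Write $E(\lambda)=\sum_{j\ge0}2^{-j/3}m(\mu_j)$. Summing over $j$ and using H\"older's inequality and (\ref{f:m}), we get from (\ref{f:dual})
$$
 \lambda^2R^2\ll n|P|R+(nR^2)^{2/3}\mu_0^{-1/3}E(\lambda)^{2/3}+\frac{RE(\lambda)}{\mu_0}+\frac{nR^2|P|}{\mu_0}\,.
$$
The last term is at most $2\lambda^2R^2/C_1$, so it can be dropped. According to which of the other three terms is the largest, $\lambda^4R$ is $O(n|P|\lambda^2)$, $O(n^{3/2}E(\lambda))$ or $O(nE(\lambda))$. In all cases
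$$
 \lambda^4R\ll n|P|\lambda^2+n^{3/2}E(\lambda)\,.
$$

Now sum this over the values $\lambda=2^{-i}\Lambda$, $i\ge1$, which satisfy $\lambda^4\ge C_1n^2|P|$. By (\ref{f:m}), the sum of $E(\lambda)$ over these values is $O(p|P|)$, so the total is acceptable. The frequencies not yet counted have $|\wh f(r)|^2\ll n|P|^{1/2}$. By Parseval's identity they contribute $O(pn^2|P|^{1/2})$, which is $O(pn^{3/2}|P|)$ because $|P|\ge n$.
\end{proof}

\begin{corollary}\label{c:unif}
There is an absolute constant $C_0$ with the following property. If $A\subseteq\F_p^*$, $|A|=n$, $K\ge1$ and $s|AA|\le Kpn$, then $A$ is $(C_0K,2pn^{-3/2})$--uniform at scale $s$ in $\F_p$. Moreover, for any $h\ge0$
\begin{equation}\label{f:maj2}
 \sum_{a\in A}h(a)\le\frac{|AA|}p\|h\|_1+\frac{2p}{\sqrt n}\|h\|_W\,.
\end{equation}
\end{corollary}
\begin{proof}
The function $w(x)=|AA\cap xA|/n$ equals $1$ on $A$, and $\|w\|_1=|AA|$. By (\ref{f:rho}) in the group $\F_p^*$ and (\ref{f:ind}), we have $|\wh w(r)|\le2(p|AA|/n)^{1/2}$ for $r\ne0$. Thus (\ref{f:maj}) gives (\ref{f:maj2}), and hence (i). Condition (ii) is Theorem \ref{t:spec} with $\Lambda=\tau n$.
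\end{proof}

\begin{remark}
If $|AA|\le s=K\sqrt{pn}$ and $n/p^{5/7}$ is large, then uniformity already follows from Lemma \ref{l:sieve} with this $w$. So for $c<2/7$ the proof of (\ref{f:conj}) through Theorem \ref{t:main} does not need Theorem \ref{t:ST}.
\end{remark}

\section{The proof of the main result}\label{s:proof}

The following wrapping statement is our main technical tool. Note that $\d$ and $M$ do not depend on the ratios $N/s$, $s/|A|$ and $s/|B|$.

\begin{proposition}\label{p:wrap}
For any $L\ge1$ and $\eps\in(0,1/2]$ there are $\d,M>0$ such that the following holds. Let $A,B\subseteq G$ be $(L,\d)$--uniform at scale $s$, and let $A+B\subseteq S$, where $|S|\le s$. Then there are $(M,\eps s)$--regular sets $X,Y$ of size at most $2s$ with
$$
 |A\setminus X|\le\eps|A|\,,\qquad|B\setminus Y|\le\eps|B|\,,\qquad|(X+Y)\setminus S|\le\eps s\,.
$$
If $A=B$, one can take $X=Y$.
\end{proposition}
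\begin{proof}
Put $\sigma=\eps/(64L)$. Choose $\eta\le\sigma$ so that Lemma \ref{l:rem} holds with $4\eta$ in place of $\eta$. Then choose $\tau$ small in terms of $\eta$ and $L$. The number $\d\le\tau^2$ is chosen last.

\medskip
{\it Step 1: truncation of the spectrum.}
The function $\varphi=\rho_{S,B}$ equals $1$ on $A$. Let $\Delta=\{\gamma:|\wh B(\gamma)|>\tau|B|\}$, and define the real function $u$ by $\wh u=\wh\varphi\cdot1_\Delta$. Condition (ii) for $B$ gives $|\Delta|\le2L\tau^{-4}N/s$. Therefore
$$
 \|u\|_W\le M_1:=2L\tau^{-4}\,,\qquad\|u\|_2^2\le s\,,\qquad\|\varphi-u\|_2^2\le\tau^2s\,.
$$
Let $f=1_A\cdot{\rm sign}(\varphi-u)$. By H\"older's inequality and condition (ii) for $A$ and $B$,
\begin{align*}
 \sum_{a\in A}|\varphi(a)-u(a)|&\le\frac1{N|B|}\sum_{\gamma\notin\Delta}|\wh f(\gamma)||\wh B(\gamma)||\wh S(\gamma)|\\
 &\le\frac{|A|}N\Big(\frac{2LN}s\Big)^{1/4}\Big(\frac{2L\tau^2N}s\Big)^{1/4}(Ns)^{1/2}=(2L\tau)^{1/2}|A|\,.
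\end{align*}
Since $\tau$ is small, the set $\Omega=\{x:|\varphi(x)-u(x)|>\eta^2/4\}$ has size at most $\eta s$, and
\begin{equation}\label{f:uA}
 u(a)\ge1-\eta^2/4\quad\mbox{for all but at most $\eta|A|$ elements $a\in A$}\,.
\end{equation}

{\it Step 2: two sets of size comparable to $s$.}
Put $U=\{\varphi\ge1-\eta^2\}$ and $U_0=\{u\ge1-\eta^2/2\}$, so that $U_0\setminus\Omega\subseteq U$. Lemma \ref{l:poly}(b) with $v=0$ and (\ref{f:uA}) give $|U_0|\ge(1-2\eta)s/L$. Hence $|U|\ge s/(2L)$.

Let $\psi=\rho_{S,U}$. By (\ref{f:rho}) we have $\|\psi\|_W\le M_1$ and $\|\psi\|_2^2\le s$. The average of $\psi$ over $B$ equals the average of $\varphi$ over $U$, which is at least $1-\eta^2$. Thus
\begin{equation}\label{f:psiB}
 \psi(b)\ge1-\eta\quad\mbox{for all but at most $\eta|B|$ elements $b\in B$}\,.
\end{equation}
Put $V=\{\psi\ge1-4\eta\}$ and $V_0=\{\psi\ge1-2\eta\}$. Lemma \ref{l:poly}(b) gives $|V|\ge|V_0|\ge s/(2L)$. Also $|U|,|V|\le2s$ by (\ref{f:rho}). Lemma \ref{l:rem} now provides $U'\subseteq U$ and $V'\subseteq V$ with
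\begin{equation}\label{f:UV}
 |U\setminus U'|,\ |V\setminus V'|,\ |(U'+V')\setminus S|\le\sigma s\,.
\end{equation}
However, $A$ can be much smaller than $s$, so $U'$ might miss $A$ entirely. The remaining steps repair this.

\medskip
{\it Step 3: almost periods.}
We have $|U'|,|V'|\ge s/(4L)$ and $|U'+V'|\le2s$. So the set $Z=(U'\cup V')+U'-U'$ has size $O_L(s)$. Apply Lemma \ref{l:samp} to $u$ and to $\psi$. For a suitable $k=O_{L,\eps}(1)$, the set $\Omega'$ of points of $Z$ at which $|u-\tilde u|$ or $|\psi-\tilde\psi|$ exceeds $\eta^2/12$ has size at most $\eta s$.

By the pigeonhole principle, there is $U''\subseteq U'$ with $|U''|\gg_{L,\eps}s$ on which each of the $2k$ sampled characters varies by at most $\eta^2/(12M_1)$. Fix $x_0\in U''$ and put $T=U''-x_0$. A shift by an element of $\pm T$ changes $\tilde u$ and $\tilde\psi$ by at most $\eta^2/12$. Consequently
\begin{equation}\label{f:per}
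 |u(x)-u(x')|,\ |\psi(x)-\psi(x')|\le\eta^2/4\qquad\mbox{if } x,x'\in Z\setminus\Omega',\ x-x'\in\pm T\,.
\end{equation}

Let $t\in T$ and $x\in U_0$. Suppose that neither $x$ nor $x+t$ lies in the set $\Omega\cup\Omega'\cup(U\setminus U')$, whose size is at most $3\sigma s$. Then $x\in U'$, so $x,x+t\in Z$. By (\ref{f:per}) we have $u(x+t)\ge1-3\eta^2/4$. It follows that $x+t\in U$, and hence $x+t\in U'$.

Thus for every $t\in T$ all but at most $6\sigma s$ elements $x\in U_0$ satisfy $x+t\in U'$. In the same way, all but at most $6\sigma s$ elements $y\in V_0$ satisfy $y-t\in V'$. Put $\alpha=\rho_{U',T}$ and $\beta=\rho_{V',-T}$. Averaging over $t$, we obtain
$$
 |\{x\in U_0:\alpha(x)\le0.8\}|\le30\sigma s\,,\qquad|\{y\in V_0:\beta(y)\le0.8\}|\le30\sigma s\,.
$$
By (\ref{f:rho}) the Wiener norms of $\alpha$ and $\beta$ are $O_{L,\eps}(1)$. Apply Lemma \ref{l:poly}(b) to the pairs $(u,\alpha)$ and $(\psi,\beta)$, and recall (\ref{f:uA}), (\ref{f:psiB}). Since $30L\sigma+2\eta\le\eps/2$, we get
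\begin{equation}\label{f:ab}
 |\{a\in A:\alpha(a)\le0.7\}|\le\eps|A|/2\,,\qquad|\{b\in B:\beta(b)\le0.7\}|\le\eps|B|/2\,.
\end{equation}

{\it Step 4: the choice of level sets.}
As $\|\alpha\|_1\le2s$, at most $4s$ points have $\alpha\ge1/2$. Split $[0.6,0.7]$ into $\lceil8/\eps\rceil$ equal intervals. For one of them, say $(\theta_1,\theta_2)$, at most $\eps s/2$ points have $\theta_1<\alpha<\theta_2$. Let $\theta$ be its midpoint and put $X=\{\alpha\ge\theta\}$.

Take continuous functions $0\le H^-\le1_{[\theta,\infty)}\le H^+\le1$ which agree outside $(\theta_1,\theta_2)$. By Lemma \ref{l:poly}(a), the functions $H^\pm(\alpha)$ can be approximated within $\eps\alpha^2/16$ by functions of Wiener norm $O_{L,\eps}(1)$. Adding $\pm\eps\alpha^2/16$ to the approximants, we obtain $F^-\le1_X\le F^+$ with
$$
 \|F^+-F^-\|_1\le\eps s/2+\eps\|\alpha\|_2^2/4\le\eps s\,.
$$
So $X$ is regular. Define $Y$ from $\beta$ in the same way. If $A=B$, define the single set $X=Y$ from $\min\{\alpha,\beta\}$ instead; Lemma \ref{l:poly}(a) covers this case too. The bounds for $A\setminus X$ and $B\setminus Y$ follow from (\ref{f:ab}).

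Finally, let $x\in X$ and $y\in Y$. Since $\alpha(x)+\beta(y)>1$, there is $t\in T$ with $x+t\in U'$ and $y-t\in V'$. Hence $X+Y\subseteq U'+V'$. By (\ref{f:UV}) this gives $|(X+Y)\setminus S|\le\eps s$, and in particular $|X|,|Y|\le2s$.
\end{proof}

We can now describe the sets for which Garaev's bound is tight up to a constant.

\begin{theorem}\label{t:main}
For any $K\ge1$ and $\eps>0$ there is $C$ such that the following holds. Let $A\subseteq\F_p^*$, $|A|=n\ge Cp^{2/3}$ and $\max\{|A+A|,|AA|\}\le K\sqrt{pn}$. Then there are $X\subseteq\F_p$ and $Y\subseteq\F_p^*$ such that
$$
 |A\setminus(X\cap Y)|\le\eps n\,,\qquad\Big||X\cap Y|-\frac{|X||Y|}p\Big|\le\eps n\,,
$$
$$
 |(X+X)\setminus(A+A)|\le\eps\sqrt{pn}\,,\qquad|YY\setminus AA|\le\eps\sqrt{pn}\,.
$$
In particular, $|X||Y|\ge(1-2\eps)pn$.
\end{theorem}
\begin{proof}
Put $s=K\sqrt{pn}$, and let $\eps_0$ be small in terms of $\eps$ and $K$. By Corollary \ref{c:unif}, the set $A$ is $(C_0K^2,2C^{-3/2})$--uniform at scale $s$ in $\F_p$. For large $C$, Proposition \ref{p:wrap} gives an $(M,\eps_0s)$--regular set $X$ with $|X|\le2s$, $|A\setminus X|\le\eps_0n$ and $|(X+X)\setminus(A+A)|\le\eps_0s$.

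Next we use $X$ to show that $A_1=A\cap X$ is uniform in $\F_p^*$. Let $w$ be the restriction to $\F_p^*$ of the function $F^+$ attached to $X$. Then $w\ge1_{A_1}$ and $\|w\|_1\le3s$. By (\ref{f:ind}), its nontrivial multiplicative Fourier coefficients are at most $D=2M\sqrt p$. Since $|A_1|\ge n/2$, we have
$$
 6s^2\le24K^2(p-1)|A_1|\,,\qquad\frac{2Ds}{|A_1|^2}\le\frac{16MKp}{n^{3/2}}\le\frac{16MK}{C^{3/2}}\,.
$$
By Lemma \ref{l:sieve}, the set $A_1$ is $(24K^2,16MKC^{-3/2})$--uniform at scale $s$. Recall that $M$ does not depend on $C$. So for large $C$ we may apply Proposition \ref{p:wrap} in $\F_p^*$ with $S=AA$. It gives an $(M',\eps_0s)$--regular set $Y$ with $|Y|\le2s$, $|A_1\setminus Y|\le\eps_0n$ and $|YY\setminus AA|\le\eps_0s$.

Finally, (\ref{f:ind2}) gives $|X\cap Y|=|X||Y|/p+O(\eps_0K^2n)+O_{K,\eps_0}(\sqrt p)$, and $\sqrt p\le n/C$.
\end{proof}

In the two proofs below we may assume that $\eps$ is small and that $0\notin A$, since deleting one element does not affect the estimates. It also suffices to obtain the bounds with $O(\eps)$ in place of $\eps$.

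\begin{proof}[Proof of Theorem \ref{t:1}]
Put $n=|A|$, $s=|A+A|$ and $q=pn/|AA|\ge n$. If $s>2q$, there is nothing to prove. Otherwise Corollary \ref{c:unif} applies with $K=2$. Proposition \ref{p:wrap} then gives an $(M,\eps s)$--regular set $X$ with $|A\cap X|\ge(1-\eps)n$ and $|X+X|\le(1+\eps)s$. Taking $h=F^+$ in (\ref{f:maj2}), we get
$$
 (1-\eps)n\le\frac nq\,(|X|+\eps s)+2MC^{-3/2}n\,.
$$
So $|X|\ge(1-4\eps)q$ for large $C$. By the Cauchy--Davenport theorem,
$$
 (1+\eps)s\ge\min\{p,\,2(1-4\eps)q-1\}\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The upper bound is Proposition \ref{p:ex}. Let $|A|=n$ and $m=\max\{|A+A|,|AA|\}$. In view of (\ref{f:Phi}) we may assume that $m\le3\sqrt{pn}$. Take $X$ and $Y$ from Theorem \ref{t:main}.

Let $H$ be the stabilizer of $YY$, let $d=|H|$, and write $|YH|=kd$. Then $d\mid p-1$, and Kneser's theorem gives $|YY|\ge(2k-1)d$. Since $|Y|\le kd$, we also have $|X|\ge(1-2\eps)pn/(kd)$. Together with the Cauchy--Davenport theorem this yields
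$$
 m+\eps\sqrt{pn}\ge\max\{|X+X|,|YY|\}\ge(1-2\eps)\Phi_p(n)-1\,.
$$
Since $\Phi_p(n)\ge\sqrt{pn}$, the theorem follows.
\end{proof}

The dependence of $C$ on $\eps$ in these results is poor, because Lemma \ref{l:rem} uses triangle removal.

\section{Further applications}\label{s:app}

First we classify the sets for which (\ref{f:conj}) is nearly an equality.

\begin{corollary}
For every sufficiently small $\eps>0$ there is $C$ with the following property. Let $A\subseteq\F_p^*$ satisfy $Cp^{2/3}\le|A|\le p/1000$ and $\max\{|A+A|,|AA|\}\le(1+\eps)\sqrt{2p|A|}$. Then $A$ differs in $O(\eps|A|)$ elements from the intersection of an arithmetic progression with a coset of a multiplicative subgroup.
\end{corollary}
\begin{proof}
Put $n=|A|$ and take $X,Y$ from Theorem \ref{t:main}. Both $|X+X|$ and $|YY|$ are at most $(1+2\eps)\sqrt{2pn}$, while $|X||Y|\ge(1-2\eps)pn$. Since $|X+X|\ge2|X|-1$ and $|YY|\ge|Y|$, it follows that
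$$
 |X|=(1+O(\eps))\sqrt{pn/2}\,,\qquad|Y|=(1+O(\eps))\sqrt{2pn}\,.
$$
Freiman's theorem \cite{Fr} says that a set with $|X|<p/35$ and $|X+X|\le2.4|X|-3$ lies in a progression $I$ of size at most $|X+X|-|X|+1$. In our case $|I|=(1+O(\eps))|X|$. As $|YY|<3|Y|/2$, Kneser's theorem puts $Y$ inside a coset $\lambda H$ with $|H|\le|YY|$. By the P\'olya--Vinogradov inequality,
$$
 |I\cap\lambda H|=|I||H|/p+O(\sqrt p\log p)=(1+O(\eps))n\,.
$$
This set contains all but at most $\eps n$ elements of $A$, and the claim follows.
\end{proof}

Now let $|A|=\alpha p\ge p^{1-c}$ and $|A+A^{-1}|\le K\sqrt{p|A|}$. Semchankau and Shkredov \cite[Conjecture 1]{SS} conjectured that, after removing $O_{K,\alpha}(1)$ elements from $A$, one can find $X,Y\subseteq\F_p$ with
\begin{equation}\label{f:SS}
 A\subseteq X\cap Y^{-1},\quad|X\cap Y^{-1}|=(1+o(1))\frac{|X||Y|}p,\quad|X+Y|\le(1+o(1))K\sqrt{p|A|}\,.
\end{equation}
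For $\alpha\gg1$ they proved this with $o(p)$ elements removed. In the same range they also proved it with $O(1/\alpha)$ elements removed, but with a constant $O(K^{O(1)})$ in the last inequality. We extend the first of these results to sparse sets.

\begin{theorem}\label{t:inv}
For any $K\ge1$ and $\eps>0$ there is $C$ such that the following holds. Let $A\subseteq\F_p^*$, $|A|=n\ge Cp^{5/7}$ and $|A+A^{-1}|\le K\sqrt{pn}$. Then there are $X,Y\subseteq\F_p$ with
$$
 |A\setminus(X\cap Y^{-1})|\le\eps n\,,\quad\Big||X\cap Y^{-1}|-\frac{|X||Y|}p\Big|\le\eps n\,,\quad|(X+Y)\setminus(A+A^{-1})|\le\eps\sqrt{pn}\,.
$$
\end{theorem}
\begin{proof}
Put $S=A+A^{-1}$ and $s=K\sqrt{pn}$. Let $w(x)=\rho_{S,A}(1/x)$ for $x\ne0$, and let $w(0)=0$. Then $w\ge1_A$ and $\|w\|_1\le s$. By (\ref{f:rho}) and (\ref{f:ind}) we have $|\wh w(r)|\le D:=2(ps/n)^{1/2}$ for $r\neq0$. Further,
$$
 2Ds/n^2=4K^{3/2}p^{5/4}n^{-7/4}\le\d:=4K^{3/2}C^{-7/4}\,.
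$$
By Lemma \ref{l:sieve}, the set $A$ is $(2K^2,\d)$--uniform at scale $s$, and by symmetry so is $A^{-1}$. Apply Proposition \ref{p:wrap} to $A$ and $A^{-1}$, with a small multiple of $\eps/K^2$ in place of $\eps$, and then use (\ref{f:ind2}).
\end{proof}

Since $|X||Y|\ge(1-2\eps)pn$, the Cauchy--Davenport theorem gives the following bound. Semchankau \cite{Se} obtained it for $|A|\gg p(\log p)^{-1/2+o(1)}$.

\begin{corollary}
If $|A|/p^{5/7}\to\infty$, then $|A+A^{-1}|\ge(1-o(1))\min\{p,2\sqrt{p|A|}\}$.
\end{corollary}

Our last result shows that (\ref{f:SS}) cannot be achieved by removing boundedly many elements, even for $K=3.62$ and $\alpha=1/200+o(1)$. Note that $0.255<3.62/\sqrt{200}<0.256$.

\begin{proposition}
For every integer $m\ge100$ and all large $p$ there is $A\subseteq\F_p^*$ with $|A|=(1/200+o(1))p$ and $|A+A^{-1}|\le(0.255+o(1))p$ which has the following property. If $X\cap Y^{-1}$ contains all but at most $m/100$ elements of $A$ and $|X+Y|\le0.256p$, then $|X||Y|\le0.9p|A|$.
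\end{proposition}
\begin{proof}
We keep $m$ fixed and let $p\to\infty$. Sets of size $o(p)$ are ignored in inclusions and counts. Write $\langle x\rangle\in[0,1)$ for $x/p$ modulo one, and put $\xi_i=\lfloor\log p\rfloor^i$. By Weil's bound and Weyl's criterion, the points
$$
 \big(\langle x\rangle,\langle\xi_1x\rangle,\dots,\langle\xi_mx\rangle,\langle(x-t_1)^{-1}\rangle,\dots,\langle(x-t_m)^{-1}\rangle\big)
$$
are asymptotically equidistributed, uniformly in distinct $t_1,\dots,t_m\in\F_p$.

{\it Construction.} Split the arc $J=\{\langle x\rangle<0.1\}$ into $m$ equal arcs $J_i$. Split each $J_i$ into $J_i^0=\{x\in J_i:\langle\xi_ix\rangle<1/2\}$ and the rest, $J_i^1$. Define $D_i^0$ and $D_i^1$ in the same way, starting from the arc $[0.5,0.6)$. Put
$$
 B_i=J_i^0\cap J^{-1}\,,\qquad B=B_1\cup\dots\cup B_m\,,
$$
so that $B$ has density $1/200$. Choose $e_1,\dots,e_m\in J^{-1}$ such that, modulo one, $\langle e_j\rangle\to1/2$, $\langle\xi_je_j\rangle\to1/2$, and $\langle\xi_ie_j\rangle\to0$ for $i\ne j$. Then for $\nu=0,1$
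$$
 e_i+J_i^\nu=D_i^{1-\nu}\,,\qquad e_j+J_i^\nu=D_i^\nu\quad(j\ne i)\,.
$$
Let $A=B^{-1}\cup\{e_1,\dots,e_m\}$. Then $A+A^{-1}$ is contained in
$$
 S=(J+J)\cup\bigcup_iD_i^0\cup\bigcup_i(e_i+B_i)\,,
$$
which has density $0.2+0.05+0.005=0.255$.

{\it The set $X+Y$ nearly fills $S$.} Approximate the indicators of $J$ and $\bigcup_iJ_i^0$ by trigonometric polynomials in $x,\xi_1x,\dots,\xi_mx$. The bound for Kloosterman sums then shows that all Fourier coefficients of $1_{B^{-1}}-\frac1{20}1_J$ are $o(p)$. Since $X$ contains all but $O_m(1)$ elements of $B^{-1}$, Parseval's identity gives, for each fixed $\eta>0$,
\begin{equation}\label{f:cover}
 \{x:|Y\cap(x-J)|\ge\eta p\}\subseteq X+Y\,.
\end{equation}
The set $Y$ contains all but $O_m(1)$ elements of $B$, and $B$ has relative density $1/20$ in every subarc of $J$. So $X+Y$ covers $J+J$.

A point $x\in D_i^0$ lies in $e_j+B$, $j\ne i$, as soon as $(x-e_j)^{-1}\in J$. At least $0.99m$ of the $e_j$ belong to $X$, so $X+Y$ misses a proportion at most $0.9^{98}<10^{-4}$ of each $D_i^0$. It also misses at most one percent of $\bigcup_i(e_i+B_i)$. Since $|X+Y|\le0.256p$, the set $Z=(X+Y)\setminus S$ has density at most $0.002$.

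{\it The set $Y$ is small.} Suppose that $e_i\in X$, and pick another $e_j\in X$. Both $e_i+(Y\cap J_i^0)$ and $e_j+(Y\cap J_i^1)$ lie in
$$
 (X+Y)\cap D_i^1\subseteq(e_i+B_i)\cup(Z\cap D_i^1)\,.
$$
So such arcs $J_i$ contain at most $2(0.005+0.002)p$ elements of $Y$ in total. The other arcs $J_i$ have total size at most $0.001p$.

Next, for $e_j\in X$ we have $e_j+(Y\setminus J)\subseteq(J+J)\cup Z$. Thus all but $0.002p$ elements of $Y\setminus J$ lie in the arc $[0.5,0.7]$. If $Y$ had positive density in this arc, it would have positive density in a subarc of length $0.01$. By (\ref{f:cover}), the set $X+Y$ would then cover an arc of length $0.09$ inside $[0.5,0.8]$. This is impossible, because $S\cup Z$ has at most $0.057p$ elements there.

Hence $|Y|\le(0.017+o(1))p$. Since $|X|\le0.256p$ and $0.256\cdot0.017<0.9/200$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

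\bibitem{BKT} J. Bourgain, N. Katz, T. Tao, {\it A sum--product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem{CLS} E. Croot, I. \L aba, O. Sisask, {\it Arithmetic progressions in sumsets and $L^p$--almost--periodicity}, Combin. Probab. Comput. 22 (2013), 351--365.

\bibitem{Fr} G. A. Freiman, {\it Foundations of a structural theory of set addition}, Transl. Math. Monogr. 37, Amer. Math. Soc., 1973.

\bibitem{Ga} M. Z. Garaev, {\it The sum--product estimate for large subsets of prime fields}, Proc. Amer. Math. Soc. 136 (2008), 2735--2739.

\bibitem{Gr} B. Green, {\it Roth's theorem in the primes}, Ann. of Math. 161 (2005), 1609--1636.

\bibitem{KSV} D. Kr\'al', O. Serra, L. Vena, {\it A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A 116 (2009), 971--978.

\bibitem{Le} M. Lewko, {\it A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

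\bibitem{Se} A. Semchankau, {\it A new bound for $A(A+A)$ for large sets}, arXiv:2011.11468.

\bibitem{SS} A. Semchankau, I. D. Shkredov, {\it Structure theory of set addition with two operations}, arXiv:2601.12457.

\bibitem{Sh19} X. Shao, {\it On an almost all version of the Balog--Szemer\'edi--Gowers theorem}, Discrete Analysis 2019:12.

\bibitem{Sh26} X. Shao, {\it The sum--product phenomenon for dense subsets of finite fields}, arXiv:2604.17117.

\bibitem{S16} I. D. Shkredov, {\it An application of the sum--product phenomenon to sets having no solutions of several linear equations}, arXiv preprint, 2016.

\bibitem{S18} I. D. Shkredov, {\it A short note on the multiplicative energy of the spectrum of a set}, arXiv:1805.10468.

\bibitem{TV} T. Tao, V. Vu, {\it Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
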